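# A short proof of the Chambolle–Morini–Ponsiglione theorem on nonlocal curvature flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chambolle, Morini and Ponsiglione proved existence, uniqueness and convergence of minimizing movements for the level set flow of a general monotone, translation invariant, nonlocal curvature. We give a short proof of all three statements under the original hypotheses. Uniqueness follows by inserting one smooth function between a regularized subsolution and a regularized supersolution. Existence and convergence both follow from one lemma on smooth strict subflows.

## 1. Introduction

The main theorem of [CMP] concerns sets $E(t)$ moving with outer normal velocity $-\kappa(x,E(t))$, where $\kappa$ may depend on the whole set. It has three parts: a comparison principle, existence of viscosity solutions, and convergence of the Almgren–Taylor–Wang scheme. It builds on earlier work on local flows [CGG, ES, IS], nonlocal flows [Ca, Im, Sl] and minimizing movements [ATW, LS, Ch].

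As far as I know, the original proof is still the only one in this generality. The paper [CDNP] quotes it, and De Gennaro's extension to nonlinear laws [DG] follows its method.

**What is new.** The theorem belongs to [CMP]. This paper gives a simpler proof that uses none of the results of [CMP].

* *Comparison.* The original proof extends $\kappa$ to nonsmooth sets and introduces a convergence of sets "with uniform superjet". It then proves semicontinuity of the extensions, relates three definitions of solution, passes to characteristic functions, and transfers the hypotheses on $\kappa$ to the extensions. Here an elementary insertion lemma replaces that theory. In the second order case we evaluate $\kappa$ only on a smooth set and on a diffeomorphic image of it.
* *Existence and convergence.* The original obtains existence from a stability theorem and Perron's method. It obtains convergence from a separate viscosity argument, preceded by thirteen lemmas and propositions. Here both follow from Lemma 3. We need no convex extension of the perimeter, no separate theory for unbounded sets, and no separate sharp estimates for discrete evolutions of balls.

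The construction also gives a *continuous* solution for every curvature, without any uniqueness hypothesis.

**Borrowed ideas.** From [CMP] I keep three ideas: absorbing Jensen's perturbation into a small diffeomorphism, using Sard's theorem to make a level set regular, and the sliding argument of Lemma 6. The use of Ilmanen's lemma for nonlocal flows comes from [Ca, CMP]. Minimal barriers are due to De Giorgi. For local flows, the relation between smooth strict subflows and viscosity solutions is developed in [BN, BS]. Such subflows are used to test the scheme in [CN], and for curvatures given by kernels in [CDNV].

## 2. Definitions and statement

We write $z=(x,t)$. The spatial gradient is $D$, and the space-time gradient is $\nabla$.

### Curvatures

Fix $\ell\ge2$ and $\beta\in[0,1]$. Let $\mathcal C$ be the class of closures of open subsets of $\mathbb R^N$ with compact $C^{\ell,\beta}$ boundary. Convergence $E_n\to E$ in $\mathcal C$ means that $E_n=\Phi_n(E)$ for diffeomorphisms $\Phi_n\to\mathrm{Id}$ in $C^{\ell,\beta}$. Put $E^*=\overline{\mathbb R^N\setminus E}$.

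A *curvature* is a real function $\kappa(x,E)$, defined for $E\in\mathcal C$ and $x\in\partial E$, with the following properties.

* **(A)** If $E\subset F$ and $x\in\partial E\cap\partial F$, then $\kappa(x,F)\le\kappa(x,E)$.
* **(B)** $\kappa(x+y,E+y)=\kappa(x,E)$.
* **(C)** If $E_n\to E$ in $\mathcal C$ and $\partial E_n\ni x_n\to x$, then $\kappa(x_n,E_n)\to\kappa(x,E)$.

The *dual* $\tilde\kappa(x,E)=-\kappa(x,E^*)$ is also a curvature. Let $\bar c(r)$ be the largest value taken by $\kappa(\cdot,\bar B_r)$ and $\tilde\kappa(\cdot,\bar B_r)$. It is continuous for $r>0$. Existence uses one more hypothesis.

* **(D)** There is $K>0$ such that $\kappa(\cdot,\bar B_r)>-K$ and $\tilde\kappa(\cdot,\bar B_r)>-K$ for all $r>0$.

Uniqueness uses either (C′) or (FO) below.

* **(C′)** For each $R>0$ there is a modulus $\omega_R$ with the following property. Suppose $E\in\mathcal C$ has interior and exterior tangent balls of radius $R$ at $x$, and $\Phi$ is a $C^{\ell,\beta}$ diffeomorphism equal to the identity outside $B_1(x)$. Then
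$$|\kappa(x,E)-\kappa(\Phi(x),\Phi(E))|\le\omega_R(\|\Phi-\mathrm{Id}\|_{C^{\ell,\beta}}).$$

To state (FO), put $\pi(y)=p\cdot(y-x)+\frac12X(y-x)\cdot(y-x)$. The pair $(p,X)$ is a *superjet* of $E$ at $x\in\partial E$ if $\pi(y)\ge-o(|y-x|^2)$ on $E$. It is a *subjet* if $\pi(y)\le o(|y-x|^2)$ on $E^*$. Set
$$\kappa_*(x,p,X,\Sigma)=\sup\{\kappa(x,E):E\in\mathcal C,\ E\supset\Sigma,\ (p,X)\text{ is a subjet of }E\text{ at }x\},$$
$$\kappa^*(x,p,Y,\Sigma)=\inf\{\kappa(x,E):E\in\mathcal C,\ \operatorname{int}E\subset\Sigma,\ (p,Y)\text{ is a superjet of }E\text{ at }x\}.$$

* **(FO)** Suppose $\Sigma$ is the closure of an open set with compact $C^{1,1}$ boundary, with superjet $(p,X)$ and subjet $(p,Y)$ at $x$. Then $\kappa_*(x,p,X,\Sigma)=\kappa^*(x,p,Y,\Sigma)$.

### Solutions

A function is *constant at infinity* if it is independent of $x$ for $x$ outside some ball. A *test function* is a $C^\infty$ function $\varphi$ on $\mathbb R^N\times I$, with $I$ a compact interval, that is constant at infinity.

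It is *regular at* $z_0$ if $D\varphi(\cdot,t_0)\neq0$ on the whole level set $\{\varphi(\cdot,t_0)=\varphi(z_0)\}$. In that case put
$$L\varphi(z_0)=\varphi_t(z_0)+|D\varphi(z_0)|\,\kappa\big(x_0,\{\varphi(\cdot,t_0)\ge\varphi(z_0)\}\big).$$
Regularity persists under small changes of $x_0$ and $C^\infty$-small changes of $\varphi(\cdot,t_0)$. By the implicit function theorem and (C), the curvature term varies continuously under such changes.

Let $\mathcal F$ consist of the functions $f\in C^\infty([0,\infty))$ that are eventually constant and satisfy
$$f(0)=f'(0)=f''(0)=0,\qquad f''(r)>0\text{ for small }r>0,\qquad \lim_{r\to0}f'(r)\bar c(r)=0.$$

Let $u:\mathbb R^N\times[0,T]\to\mathbb R$ be upper semicontinuous and constant at infinity. It is a *subsolution* if the following holds whenever $\varphi$ is a test function with $I\subset(0,T)$ and $u-\varphi$ attains its maximum at a point $z_0$ with $t_0\in\operatorname{int}I$.

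**(i)** We have $\varphi_t(z_0)\le0$ if, for some $f\in\mathcal F$ and $C>0$,
$$|\varphi(z)-\varphi(z_0)-\varphi_t(z_0)(t-t_0)|\le f(|x-x_0|)+C(t-t_0)^2 .$$

**(ii)** We have $L\varphi(z_0)\le0$ if $\varphi$ is regular at $z_0$.

A function $v$ is a *supersolution* if $-v$ is a subsolution for $\tilde\kappa$. Equivalently, the reverse inequalities hold at minima of $v-\varphi$. A continuous function is a *solution* if it is both. This is Definition 2.2 of [CMP].

### Minimizing movements

A *generalized perimeter* is a function $J$ from measurable sets modulo null sets to $[0,\infty]$. It is required to be finite on $\mathcal C$, zero on $\emptyset$ and $\mathbb R^N$, translation invariant, $L^1_{\rm loc}$ lower semicontinuous, and submodular:
$$J(E\cup F)+J(E\cap F)\le J(E)+J(F).$$
A real function $\kappa$ is *the curvature of $J$* if, for all $E\in\mathcal C$ and $x\in\partial E$,
$$\kappa(x,E)=\inf\liminf_n\frac{J(E\cup W_n)-J(E)}{|W_n\setminus E|}=\sup\limsup_n\frac{J(E)-J(E\setminus W_n)}{|W_n\cap E|}.\tag{1}$$
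The infimum and supremum run over sequences with positive denominators that shrink to $x$, meaning $\overline{W_n}\to\{x\}$ in the Hausdorff sense.

Let $E\ne\emptyset,\mathbb R^N$ be measurable and either bounded or co-bounded. Put $d_E=\operatorname{dist}(\cdot,E)-\operatorname{dist}(\cdot,\mathbb R^N\setminus E)$ and, for $h>0$,
$$G_E(F)=J(F)+\frac1h\int(\chi_F-\chi_E)\,d_E\,dx .$$
The integrand is nonnegative. Let $T_hE$ be the smallest minimizer of $G_E$, represented by its points of density one. Set $T_h\emptyset=\emptyset$ and $T_h\mathbb R^N=\mathbb R^N$. For $w$ continuous and constant at infinity, put
$$T_hw(x)=\sup\{\lambda:x\in T_h\{w>\lambda\}\}.$$
Section 6 shows that these operators are well defined and can be iterated.

### The theorem

**Theorem** ([CMP, Theorems 2.20, 3.5, 3.8, 7.16]). *Let $u_0$ be continuous, with $u_0=C_0$ for $|x|\ge R>0$.*

**(a)** *Let $\kappa$ be a curvature satisfying (C′) or (FO). If $u$ is a subsolution, $v$ is a supersolution and $u(\cdot,0)\le v(\cdot,0)$, then $u\le v$ on $\mathbb R^N\times[0,T)$.*

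**(b)** *Let $\kappa$ be a curvature satisfying (D). There is a continuous solution $u$ with $u(\cdot,0)=u_0$ and $u(x,t)=C_0$ for $|x|\ge R+Kt$.*

**(c)** *Let $\kappa$ be the curvature of a generalized perimeter, and assume (C) and (D). Then (A) and (B) hold. Put $u_h(\cdot,t)=T_h^{\lfloor t/h\rfloor}u_0$. Every sequence $h\to0$ has a subsequence along which $u_h$ converges uniformly on $\mathbb R^N\times[0,T]$. Every such limit is a continuous solution with initial datum $u_0$. Under (C′) or (FO), the whole family converges.*

*The endpoint.* Part (a) is stated in [CMP] on $[0,T]$. The definition imposes no inequality at $t=T$, so $u=\chi_{\{t=T\}}$, $v=0$ shows that the endpoint must in general be excluded. For continuous $u$ and $v$, the inequality extends to $t=T$.

## 3. Tools

Besides Sard's theorem, we use three classical facts, all of which are also used in [CMP]. A function $W$ is *semiconvex* if $W+C|\cdot|^2$ is convex for some $C$.

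**Alexandrov's theorem** [CIL, Theorem A.2]. *A semiconvex function has a second order Taylor expansion at almost every point.*

**Jensen's lemma** (cf. [CIL, Lemma A.3]). *Suppose a semiconvex function $W$ attains its maximum over a closed ball $B$ only at the centre. Given a null set, there are arbitrarily small vectors $b$ such that $W(z)-b\cdot z$ attains its maximum over $B$ at a point outside that null set.*

Here is a proof of this exact form. For small $b,b'$, corresponding maximizers $z,z'$ lie near the centre. For $y\in B$, semiconvexity and maximality give
$$W(z)+b\cdot(y-z)-C|y-z|^2\le W(y)\le W(z)+b\cdot(z'-z)+b'\cdot(y-z').$$
Hence $(b-b')\cdot(y-z')\le C|y-z|^2$. Take $y-z'$ in the direction of $b-b'$, with length decreasing to $|z-z'|$. This gives $|b-b'|\le4C|z-z'|$. So a Lipschitz map takes the set of maximizers onto a ball, and that set is not null.

**Ilmanen's interposition lemma** [Il], needed only under (FO). *Let $F,H$ be disjoint nonempty closed sets, one of them compact. There is a set $\Sigma$, the closure of an open set with compact $C^{1,1}$ boundary, such that $F\subset\operatorname{int}\Sigma$, $H\cap\Sigma=\emptyset$ and*
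$$\operatorname{dist}(F,\partial\Sigma)+\operatorname{dist}(\partial\Sigma,H)=\operatorname{dist}(F,H).$$

### Insertion

**Lemma 1.** *Let $U$ be upper semicontinuous and $V$ lower semicontinuous on $\mathbb R^N\times I$, both constant at infinity. Suppose $U<V$ except at an interior point $z_0$. Suppose a smooth function $P$ satisfies $U\le P\le V$ near $z_0$ and $DP(z_0)\ne0$. Then there is a test function $\phi$, regular at $z_0$, with $U\le\phi\le V$ everywhere and $\phi=P$ near $z_0$.*

*Proof.* We may assume $P(z_0)=0$. Take a smooth cutoff $0\le\chi\le1$ equal to $1$ on an open ball $O$ around $z_0$. Choose its support so small that $U\le P\le V$ and $DP\ne0$ there.

The set $\big((\mathbb R^N\cup\{\infty\})\times I\big)\setminus O$ is compact. Near each of its points, some constant lies between $U$ and $V$ with a positive margin. A finite partition of unity by test functions therefore gives a test function $\psi$ and $\delta>0$ with $U+\delta<\psi<V-\delta$ outside $O$. For $|c|<\delta$, the function
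$$\phi=\chi P+(1-\chi)(\psi-c)$$
lies between $U$ and $V$ and equals $P$ on $O$.

Where $\chi=1$ we have $D\chi=0$, so $D\phi=DP\neq0$. Where $\chi<1$ we have $\phi=(1-\chi)(G-c)$, with $G=\psi+\chi P/(1-\chi)$. By Sard's theorem we can take $c$ to be a regular value of $G(\cdot,t_0)$. Then $\phi$ is regular at $z_0$. ∎

Fix $q\in C^\infty(\mathbb R^N)$ that equals $|x|^2$ near $0$, is positive for $x\ne0$, and is constant for $|x|\ge\frac12$.

We use $q$ to make a contact strict. Given $E\in\mathcal C$ and $x\in\partial E$, choose a smooth compactly supported vector field $n$ pointing strictly outward along $\partial E$. Let $E_\sigma$ be the image of $E$ under the time-$\sigma$ flow of $q(\cdot-x)\,n$. Then $x\in\partial E_\sigma$, and
$$E_\sigma\setminus\{x\}\subset\operatorname{int}E_{\sigma'}\quad(\sigma<\sigma'),\qquad\quad\lim_{\sigma\to0}\kappa(x,E_\sigma)=\kappa(x,E).\tag{2}$$

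The next lemma enters the proof of the theorem only under (FO).

**Lemma 2.** *Let $u$ be a subsolution. Suppose $u-\varphi$ has a local maximum at $z_0\in\mathbb R^N\times(0,T)$, where $\varphi$ is $C^2$ near $z_0$ and $p=D\varphi(z_0)\ne0$. Suppose $E\in\mathcal C$ contains $\{u(\cdot,t_0)\ge u(z_0)\}$ and has subjet $(p,D^2\varphi(z_0))$ at $x_0$. Then*
$$\varphi_t(z_0)+|p|\,\kappa(x_0,E)\le0.$$

*Proof.* Normalize $u(z_0)=\varphi(z_0)=0$ and fix $\sigma>0$. On $E^*$ we have $\varphi(y,t_0)\le o(|y-x_0|^2)$. In particular $p$ is an inner normal of $E$, so $p\cdot n(x_0)<0$. The flow defining $E_\sigma$ moves $y$ by $\sigma|y-x_0|^2n(x_0)+o(|y-x_0|^2)$. Hence, for some $c>0$,
$$\varphi(y,t_0)\le-2c|y-x_0|^2\qquad\text{for }y\in E_\sigma^*\text{ near }x_0.$$

Let $P$ be the second order Taylor polynomial of $\varphi$ at $z_0$ plus $c|z-z_0|^2$. Put $V=0$ on $E_\sigma^*\times\{t_0\}$ and $V=1+\sup u$ elsewhere. (If $N=1$ and $E$ contains just one end of the line, also put $V(\cdot,t_0)=0$ on a distant closed half-line at that end.)

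By (2), Lemma 1 applies to $u$, $V$ and $P$. The resulting $\phi$ satisfies $\{\phi(\cdot,t_0)>0\}\subset E_\sigma$. By regularity, $\{\phi(\cdot,t_0)\ge0\}\subset E_\sigma$ as well. So (A) and (ii) give
$$\varphi_t(z_0)+|p|\,\kappa(x_0,E_\sigma)\le L\phi(z_0)\le0.$$
Let $\sigma\to0$. ∎

## 4. Comparison: proof of (a)

### Regularization

We need a nondecreasing $f\in\mathcal F$ such that $f''>0$ on $(0,1]$ and $f(|\cdot|)$ is smooth. Take a smooth nondecreasing $\zeta$ that vanishes on $(-\infty,0]$, has $\zeta''>0$ on $(0,1]$, and is constant on $[2,\infty)$. Then
$$f(r)=\sum_{k\ge1}\frac{2^{-k}\,\zeta(r-1/k)}{1+\max_{[1/k,1]}|\bar c|}$$
works, since it is flat at $0$ and $|f'(r)\bar c(r)|\le\|\zeta'\|_\infty\sum_{k>1/r}2^{-k}$ for $r\le1$.

Suppose that $u>v$ somewhere in $Q=\mathbb R^N\times[0,T)$. Put $\theta(t)=\varepsilon T^2/(T-t)$, so that $\theta'\ge\varepsilon$. Fix $\varepsilon>0$ so small that $u_1=u-\theta$ and $v_1=v+\theta$ satisfy $m_0:=\sup_Q(u_1-v_1)>0$. For $\lambda>0$ and $z\in\mathbb R^{N+1}$, set
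$$g(z)=\lambda\big(f(|x|)+t^2\big),$$
$$U(z)=\max_{w\in Q}\,[u_1(w)-g(w-z)],\qquad V(z)=\min_{w'\in Q}\,[v_1(w')+g(w'-z)].$$
The extrema are attained, by semicontinuity, constancy at infinity and the blow-up of $\theta$. We call the points $w,w'$ that attain them *optimal for $z$*.

The functions $U$ and $-V$ are semiconvex, because $g$ has bounded Hessian. They are constant at infinity and tend to $-\infty$ as $|t|\to\infty$. So $U-V$ attains a maximum $m\ge m_0$ at some $z_0$.

If $U(z)-V(z)\ge m_0/2$ and $w,w'$ are optimal for $z$, then
$$m_0/2+g(w-z)+g(w'-z)\le u(w)-v(w')\le\sup u-\inf v .$$
Thus $|w-z|$ and $|w'-z|$ tend to zero as $\lambda\to\infty$, uniformly over such $z$. Fix $\lambda$ so large that both are less than $1$ and both $w$ and $w'$ have positive time coordinates. The latter is possible because otherwise semicontinuity and constancy at infinity would give a point where $u(\cdot,0)-v(\cdot,0)\ge m_0/2$.

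Now let $w,w'$ be optimal for $z_0$. The function $z\mapsto g(w-z)+g(w'-z)$ is minimal at $z_0$, so $\nabla g(w-z_0)=-\nabla g(w'-z_0)$. Since $g$ is even and strictly convex on the unit ball, we can write
$$w=z_0+(\xi,\tau),\qquad w'=z_0-(\xi,\tau).$$
This holds for every choice of $w$ and $w'$, so both are unique.

Put $\Gamma=g(\cdot-z_0)+\theta$. Then
$$u-\Gamma\text{ is maximal at }w,\qquad -v-\Gamma\text{ is maximal at }w'.\tag{3}$$
If $\xi=0$, condition (i) gives both $2\lambda\tau+\varepsilon\le0$ and $-2\lambda\tau+\varepsilon\le0$, which is impossible. Hence $0<|\xi|<1$, and $p:=Dg(\xi,\tau)$ is a positive multiple of $\xi$.

### Conclusion under (C′)

**Step 1: insert a smooth function.** Put $\hat q(z)=q(x)+t^2$, and let $\delta>0$ be small. For $a\in\mathbb R^{N+1}$ close to $z_0$, consider
$$U-V-\delta\hat q(\cdot-a).$$
Every global maximizer $z$ satisfies $\hat q(z-a)\le\hat q(z_0-a)$, and hence $|z-a|\le|z_0-a|$. On a small fixed ball around $z_0$, the function equals $U-V-\delta|\cdot-z_0|^2$ plus an affine function of slope $2\delta(a-z_0)$.

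By Jensen's lemma and Alexandrov's theorem, we can therefore choose $a$ and a global maximizer $z_1=(x_1,t_1)$, both within $\delta$ of $z_0$, so that $U$ has a second order expansion at $z_1$. All limits below are taken as $\delta\to0$.

Let $w_1,w_1'$ be optimal for $z_1$. Their limit points are optimal for $z_0$, so $w_1\to w$ and $w_1'\to w'$. Therefore
$$\nabla U(z_1)=\nabla g(w_1-z_1)\to(p,2\lambda\tau).$$

Put $\eta=\delta\hat q(\cdot-a)+\delta\hat q(\cdot-z_1)+\text{const}$, with the constant chosen so that $\eta(z_1)=U(z_1)-V(z_1)$. Then
$$U+\delta\hat q(\cdot-z_1)\le V+\eta .$$
Let $P$ be the second order Taylor polynomial of $U$ at $z_1$ plus $\frac\delta2|z-z_1|^2$. It lies between $U$ and $V+\eta$ near $z_1$. Lemma 1 gives a test function $\phi$, defined for times near $t_1$ and regular at $z_1$, such that
$$u_1(w_1)-g(w_1-\cdot)\le U\le\phi\le V+\eta\le v_1(w_1')+g(w_1'-\cdot)+\eta .\tag{4}$$
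Equality holds throughout at $z_1$.

Let $E=\{\phi(\cdot,t_1)\ge\phi(z_1)\}$. The outer functions in (4) have Hessians bounded independently of $\delta$, and $D\phi(z_1)\to p\neq0$. So $E$ has interior and exterior tangent balls at $x_1$ whose radius is independent of $\delta$.

**Step 2: test $u$.** By the definition of $U$,
$$u_1(z+w_1-z_1)\le\phi(z)+g(w_1-z_1),$$
with equality at $z=z_1$. So (ii), (B) and $\theta'\ge\varepsilon$ give $L\phi(z_1)\le-\varepsilon$. Hence
$$\limsup\kappa(x_1,E)\le\frac{-\varepsilon-2\lambda\tau}{|p|}.\tag{5}$$

**Step 3: test $v$.** Write $\eta(x,t)=\alpha(x)+\gamma(t)$ with $\alpha(x_1)=0$. Then $\alpha\to0$ in every $C^k$ norm, $\alpha$ is constant outside $B_1(x_1)$, and $\gamma'(t_1)\to0$.

Write $w_1'-z_1=(re,s)$ with $|e|=1$ and $r>0$, so that $r\to|\xi|\in(0,1)$. Since $f'>0$ on $(0,1)$, we can define $\rho(x)\in(0,1)$ and $\Phi$ by
$$\lambda f(\rho(x))+\alpha(x)=\lambda f(r),\qquad\Phi(x)=x+\rho(x)e .$$
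Up to a translation, $\Phi$ is a diffeomorphism that equals the identity outside $B_1(x_1)$ and tends to the identity in every $C^k$ norm.

Use $(\Phi(x),t+s)$ as a competitor in the definition of $V(x,t)$. By (4),
$$\phi(x,t)-\gamma(t)\le V(x,t)+\alpha(x)\le v_1(\Phi(x),t+s)+g(re,s),$$
with equality at $z_1$. Define a test function $\psi$ by $\psi(\Phi(x),t+s)=\phi(x,t)-\gamma(t)$. Then $v_1-\psi$ is minimal at $w_1'$, and $\psi$ is regular there, with superlevel set $\Phi(E)$. So $L\psi(w_1')\ge\varepsilon$. Since $\nabla\psi(w_1')\to(p,2\lambda\tau)$,
$$\liminf\kappa(\Phi(x_1),\Phi(E))\ge\frac{\varepsilon-2\lambda\tau}{|p|}.\tag{6}$$

By (B) and (C′), the difference of the curvatures in (5) and (6) tends to zero. This is a contradiction.

### Conclusion under (FO)

Put
$$F=\{u(\cdot,t_0+\tau)\ge u(w)\},\qquad H=\{v(\cdot,t_0-\tau)\le v(w')\}.$$
The points $y=x_0+\xi\in F$ and $y'=x_0-\xi\in H$ realize the distance between these closed sets. Indeed, a closer pair would give $U-V>m$ at its midpoint at time $t_0$. In particular $F$ and $H$ are disjoint. Each is bounded or co-bounded, so one is compact.

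Take $\Sigma$ from Ilmanen's lemma and a point $o\in[y,y']\cap\partial\Sigma$. Then $|y-o|=\operatorname{dist}(F,\partial\Sigma)$ and $|y'-o|=\operatorname{dist}(H,\partial\Sigma)$. It follows that $p$ is an inner normal of $\Sigma$ at $o$, and that
$$F\subset\Sigma+y-o,\qquad H\subset\Sigma^*+y'-o .$$
Choose $\Lambda$ so large that $D^2g\le\Lambda I$ and $\Sigma$ has superjet $(p,\Lambda I)$ and subjet $(p,-\Lambda I)$ at $o$.

If $E$ is a competitor for $\kappa_*(o,p,\Lambda I,\Sigma)$, then by (3) Lemma 2 applies to $u$, $\Gamma$ and $E+y-o$ at $w$. If $E$ is a competitor for $\kappa^*(o,p,-\Lambda I,\Sigma)$, it applies, with curvature $\tilde\kappa$, to $-v$, $\Gamma$ and $E^*+y'-o$ at $w'$. Taking the supremum and the infimum gives
$$2\lambda\tau+|p|\,\kappa_*(o,p,\Lambda I,\Sigma)\le-\varepsilon,\qquad 2\lambda\tau+|p|\,\kappa^*(o,p,-\Lambda I,\Sigma)\ge\varepsilon .$$
This contradicts (FO), and (a) is proved. ∎

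## 5. Barriers and existence

Let $\phi$ be a test function on $\mathbb R^N\times[a,b]$, $a<b$, that has zeros at every time. Suppose that at each zero it is regular and $L\phi<0$. We then call $S(t)=\{\phi(\cdot,t)\ge0\}$ a *$\kappa$-subflow*. In other words, $S(t)$ moves smoothly, with outer normal velocity $\phi_t/|D\phi|<-\kappa$.

The following are subflows for both $\kappa$ and $\tilde\kappa$:

* balls $\bar B_{r(t)}(x)$, where $r>0$ is smooth and $\dot r<-\bar c(r)$;
* under (D), the exteriors $\{|x|\ge R+Kt\}$.

For each $r>0$, fix such a family of balls starting from $\bar B_r$, defined on some interval $[0,\tau_r]$.

A bounded function $u$ on $\mathbb R^N\times[0,T]$ is a *$\kappa$-barrier* if
$$\inf_{S(b)}u(\cdot,b)\ge\inf_{S(a)}u(\cdot,a)$$
for every $\kappa$-subflow with $[a,b]\subset[0,T]$. It is a *two-sided barrier* if in addition $-u$ is a $\tilde\kappa$-barrier.

**Lemma 3.** *A continuous two-sided barrier that is constant at infinity is a solution.*

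*Proof.* By duality it suffices to prove the supersolution property. Let $\varphi\le u$ be a test function with $\varphi(z_0)=u(z_0)$. We may assume this common value is $0$. Put $a=t_0-\sigma$, with $\sigma>0$ small. Any $\kappa$-subflow on $[a,t_0]$ with $x_0\in S(t_0)$ gives
$$\inf_{S(a)}\varphi(\cdot,a)\le0.\tag{7}$$

*Condition (i).* Let $f$ be as in (i) and fix $\varepsilon>0$. Define a small radius $r(t)$ by $f(r(t))=\varepsilon(t_0+\sigma-t)$. For small $\sigma$ we have $\dot r=-\varepsilon/f'(r)<-\bar c(r)$ on $[a,t_0]$. So (7) applies to $\bar B_{r(t)}(x_0)$ and gives
$$-\sigma\varphi_t(z_0)-2\varepsilon\sigma-C\sigma^2\le0.$$
Divide by $\sigma$, then let $\sigma\to0$ and $\varepsilon\to0$. We get $\varphi_t(z_0)\ge0$.

*Condition (ii).* Suppose $\varphi$ is regular at $z_0$ and $L\varphi(z_0)<0$. By continuity and compactness there are $\varepsilon,\Lambda>0$ such that
$$L\varphi(x,t_0)+\varepsilon-\Lambda q(x-x_0)<0\qquad\text{on }\{\varphi(\cdot,t_0)=0\}.$$
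For $a\le t\le t_0$, put
$$\phi(x,t)=\varphi(x,t)-\varepsilon(t_0-t)-\Lambda(t-a)\,q(x-x_0).$$
As $\sigma\to0$, uniformly in $t\in[a,t_0]$, we have $\phi(\cdot,t)\to\varphi(\cdot,t_0)$ in every $C^k$ norm and
$$\phi_t(\cdot,t)\to\varphi_t(\cdot,t_0)+\varepsilon-\Lambda q(\cdot-x_0).$$
So $\phi$ defines a $\kappa$-subflow for small $\sigma$. It has $x_0\in S(t_0)$ and $S(a)=\{\varphi(\cdot,a)\ge\varepsilon\sigma\}$. This contradicts (7). ∎

*Remark.* Definition 2.10 of [CMP] is formally stronger than ours. It allows test functions that are only $C^2$ near $z_0$, and when $D\varphi(z_0)\neq0$ it uses $\kappa_*$ or $\kappa^*$ of the superlevel set of $\varphi$. The solutions given by Lemma 3 satisfy that definition too. The case $D\varphi(z_0)\ne0$ is Lemma 2, and the proof of (i) above did not use smoothness.

**Lemma 4.** *A $\kappa$-subflow $S$ and a $\tilde\kappa$-subflow $\tilde S$ that are disjoint at some time remain disjoint while both are defined.*

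*Proof.* Otherwise there is a first later time $t$ at which they meet, at some point $x$. Their interiors are disjoint at that time, so $S(t)\subset\tilde S(t)^*$ and $x$ lies on both boundaries. By (A), $\kappa(x,S(t))+\tilde\kappa(x,\tilde S(t))\ge0$.

The outer normal velocities $\mathsf v,\tilde{\mathsf v}$ at $x$ therefore satisfy $\mathsf v+\tilde{\mathsf v}<0$. Choose $c$ with $\mathsf v<c<-\tilde{\mathsf v}$, and let $\nu$ be the outer normal of $S(t)$ at $x$. For small $s>0$, the point $x-sc\nu$ belongs to both $S(t-s)$ and $\tilde S(t-s)$. This contradicts the choice of $t$. ∎

### Proof of (b)

Let $\omega$ be a nondecreasing modulus of continuity of $u_0$. Let $\mathcal B$ be the set of $\kappa$-barriers $w\ge\min u_0$ with $w(\cdot,0)\ge u_0$. It contains the constant $\max u_0$ and is closed under pointwise infima. So it has a least element $u$.

Lowering the values at time $0$ to $u_0$ preserves membership in $\mathcal B$. Hence $u(\cdot,0)=u_0$. Also $u(\cdot+y,\cdot)+\omega(|y|)$ belongs to $\mathcal B$ for every $y$. Hence $u$ has spatial modulus $\omega$.

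We claim that $u$ is a two-sided barrier. Let $\tilde S$ be a $\tilde\kappa$-subflow on $[a,b]$, and put $\mu=\sup_{\tilde S(a)}u(\cdot,a)$. Define
$$w(x,t)=\begin{cases}\min\{u(x,t),\mu\}&\text{if }a\le t\le b\text{ and }x\in\tilde S(t),\\ u(x,t)&\text{otherwise.}\end{cases}$$
Then $w\ge\min u_0$, and $w=u$ for $t\le a$. It suffices to show that $w$ is a $\kappa$-barrier. Minimality then gives $u\le w$, so that $u(\cdot,b)\le\mu$ on $\tilde S(b)$.

Let $S$ be a $\kappa$-subflow on $[c,d]$, and put $\lambda=\inf_{S(c)}w(\cdot,c)$. Since $u\ge w$ and $u$ is a $\kappa$-barrier, $u(\cdot,t)\ge\lambda$ on $S(t)$ for all $t\in[c,d]$. We need $w(\cdot,d)\ge\lambda$ on $S(d)$. This is immediate unless $\lambda>\mu$ and $a<d\le b$.

In that case, at time $t=\max\{a,c\}$ we have $w\ge\lambda$ on $S(t)$ and $w\le\mu$ on $\tilde S(t)$. So these two sets are disjoint. By Lemma 4, $S(d)$ and $\tilde S(d)$ are disjoint, and therefore $w(\cdot,d)=u(\cdot,d)\ge\lambda$ on $S(d)$. The claim follows.

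Applying the claim to balls gives $|u(x,t)-u(x,s)|\le\omega(r)$ for $|t-s|\le\tau_r$, so $u$ is continuous. Applying it to exteriors gives $u=C_0$ for $|x|\ge R+Kt$. By Lemma 3, $u$ is a solution. ∎

## 6. Minimizing movements

Assume the hypotheses of (c). Property (B) follows at once from (1).

**Lemma 5.** *The operator $T_h$ on sets is well defined and monotone, commutes with translations, and preserves boundedness and co-boundedness. For each $r>0$, we have $0\in T_hB_{2r}$ for all small $h$.*

*Proof.* If $E\subset E'$, then $d_E\ge d_{E'}$. Together with submodularity, this gives
$$G_E(F\cap F')+G_{E'}(F\cup F')\le G_E(F)+G_{E'}(F').\tag{8}$$
The functional $G_E$ is nonnegative, and it is finite at $\emptyset$ or at $\mathbb R^N$. By Fatou's lemma it is $L^1_{\rm loc}$ lower semicontinuous.

By (8) with $E'=E$, the excess $e=G_E-\inf G_E$ is subadditive under unions and under intersections. By lower semicontinuity this extends to countable unions and intersections. Choose $F_k$ with $e(F_k)\le2^{-k}$. Then $e(\bigcup_{k\ge n}F_k)\le2^{1-n}$, so the decreasing limit $\bigcap_n\bigcup_{k\ge n}F_k$ is a minimizer.

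Minimizers are closed under countable intersections. So there is one of least Gaussian measure, and it is contained in every other up to a null set. This is $T_hE$. Translation invariance is clear. By (8), $T_hE\cap T_hE'$ minimizes $G_E$ when $E\subset E'$, which proves monotonicity.

These two properties give $T_hE+B_1\subset T_h(E+B_1)$. If $E$ is bounded, the right side has finite measure, because its energy is finite. This forces $T_hE$ to be bounded.

If $E$ is co-bounded, choose a co-bounded $E'$ with $E'+B_1\subset E$. The complement of $T_hE'$ has finite measure, so $T_hE'$ meets every sufficiently distant unit ball. Hence $T_hE\supset T_hE'+B_1$ is co-bounded.

Finally, let $h$ be so small that $\frac1h\int_{B_r}|d_{B_r}|>J(B_r)$. Then no minimizer of $G_{B_r}$ is disjoint from $B_r$. Taking $y\in B_r\cap T_hB_r$, we get $0\in T_h(B_r-y)\subset T_hB_{2r}$. ∎

For a measurable set $F$, let $Z(F)$ be the closed set of points all of whose neighbourhoods meet $\mathbb R^N\setminus F$ in positive measure.

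**Lemma 6.** *Suppose $J(F)<\infty$, $S\in\mathcal C$, $Z(F)\cap\operatorname{int}S=\emptyset$ and $x\in Z(F)\cap\partial S$.*

1. *If $F\in\mathcal C$, then $\kappa(x,F)\le\kappa(x,S)$. Thus (A) holds.*
2. *If $F=T_hE$, then $\kappa(x,S)+d_E(x)/h\ge0$.*

*Proof.* By (2), we may replace $S$ by $S_{-\sigma}$ and let $\sigma\downarrow0$ at the end. So assume $S\cap Z(F)=\{x\}$. Let $\nu$ be the outer normal of $S$ at $x$, and put
$$S^n=S+\nu/n,\qquad W_n=(S^n\setminus F)\cap Z(F).$$
The set $W_n$ differs from $S^n\setminus F$ by a null set. It has positive measure for large $n$, since then $x\in\operatorname{int}S^n$. It lies in $Z(F)$ and within $1/n$ of the compact set $\partial S$, so it shrinks to $x$.

Submodularity, translation invariance and (1) give
$$\begin{aligned}J(F\cup W_n)-J(F)&\le J(S^n)-J(S^n\setminus W_n)\\&=J(S)-J\big(S\setminus(W_n-\nu/n)\big)\le(\kappa(x,S)+o(1))\,|W_n|.\end{aligned}$$
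In case 1, the left side is at least $(\kappa(x,F)-o(1))|W_n|$, by (1). In case 2, it is at least $-\frac1h\int_{W_n}d_E$, by minimality. Divide by $|W_n|$ and let $n\to\infty$. ∎

**Lemma 7.** *Let $S$ be a $\kappa$-subflow on $[a,b]$. For all small $h$,*
$$S(t+h)\subset T_hS(t)\qquad\text{for all }t\in[a,b-h].$$

*Proof.* Let $\phi$ define $S$. Suppose the inclusion fails along a sequence $h\to0$, at times $t=t_h$. Put $F=T_hS(t)$. By our choice of representative, $Z(F)\supset\mathbb R^N\setminus F$. So the maximum $c$ of $\phi(\cdot,t+h)$ over $Z(F)$ is nonnegative. Let it be attained at $x$.

For each $r>0$ and all small $h$, Lemma 5 shows that $F$ contains the open set $\{d_{S(t)}<-2r\}$. Hence $d_{S(t)}(x)\ge-o(1)$. Since $\phi$ is Lipschitz, it follows that $c\to0$.

The function $\phi$ is bounded away from zero at infinity. So, along a subsequence, $(x,t)$ tends to a zero $\bar z=(\bar x,\bar t)$ of $\phi$. For small $h$ the set $S'=\{\phi(\cdot,t+h)\ge c\}$ belongs to $\mathcal C$, and $S'\to S(\bar t)$ in $\mathcal C$. Its interior misses $Z(F)$, so Lemma 6 gives
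$$\kappa(x,S')+d_{S(t)}(x)/h\ge0.\tag{9}$$

Apply the mean value theorem along the normal segment from $x$ to a nearest point of $\partial S(t)$, and then in time. We obtain
$$d_{S(t)}(x)\big(|D\phi(\bar z)|+o(1)\big)=-\phi(x,t)=-c+h\big(\phi_t(\bar z)+o(1)\big).$$
Since $c\ge0$, this gives $\limsup d_{S(t)}(x)/h\le\phi_t(\bar z)/|D\phi(\bar z)|$. Then (9) yields $L\phi(\bar z)\ge0$, a contradiction. ∎

### Proof of (c)

By Lemma 5, the operator $T_h$ on functions is monotone, fixes constants, and commutes with translations and with addition of constants. So it preserves bounds and the modulus of continuity $\omega$ of $u_0$. If $w=C_0$ outside a ball $B$, then $T_hw=C_0$ on the co-bounded set $T_h(\mathbb R^N\setminus B)\setminus T_hB$. Thus $T_h$ can be iterated.

The functional $\tilde J(E)=J(\mathbb R^N\setminus E)$ is a generalized perimeter. By (1), its curvature is $\tilde\kappa$. Let $\tilde T_h$ be its scheme.

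The complement of $T_h(\mathbb R^N\setminus E)$ minimizes the $\tilde J$-problem for $E$. So $\tilde T_hE$ and $T_h(\mathbb R^N\setminus E)$ are disjoint up to a null set. By our choice of representatives, they are disjoint. Lemma 7 for $\tilde J$ now shows that, for a $\tilde\kappa$-subflow $\tilde S$ and small $h$,
$$\tilde S(t+h)\cap T_h\big(\mathbb R^N\setminus\tilde S(t)\big)=\emptyset .$$

Combine this and Lemma 7 with monotonicity, applied to the superlevel sets of $w$. For a $\kappa$-subflow $S$, a $\tilde\kappa$-subflow $\tilde S$ and all small $h$, we get
$$\inf_{S(t+h)}T_hw\ge\inf_{S(t)}w,\qquad\sup_{\tilde S(t+h)}T_hw\le\sup_{\tilde S(t)}w.\tag{10}$$
The threshold for $h$ does not depend on $w$ or $t$, and it is unchanged when the subflows are translated.

Iterating (10) for balls gives, for each $r>0$ and all small $h$,
$$|u_h(x,t)-u_h(x,s)|\le\omega(r)\qquad\text{if }|t-s|\le\tau_r-h .$$
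Iterating it for exteriors gives $u_h=C_0$ for $|x|\ge R+KT$ and small $h$. By the Arzelà–Ascoli argument, every sequence $h\to0$ has a uniformly convergent subsequence. Any limit $u$ is continuous, is constant at infinity, and satisfies $u(\cdot,0)=u_0$.

For an arbitrary subflow on $[a,b]\subset[0,T]$, iterate (10) from time $h\lceil a/h\rceil$ to time $h\lfloor b/h\rfloor$, and let $h\to0$. This shows that $u$ is a two-sided barrier. By Lemma 3 it is a solution.

Under (C′) or (FO), part (a) shows that the limit is unique, so the whole family converges. ∎

## References

[ATW] F. Almgren, J. E. Taylor, L. Wang, Curvature-driven flows: a variational approach, *SIAM J. Control Optim.* 31 (1993).

[BN] G. Bellettini, M. Novaga, Comparison results between minimal barriers and viscosity solutions for geometric evolutions, *Ann. Scuola Norm. Sup. Pisa* (4) 26 (1998), 97–131.

[BS] G. Barles, P. E. Souganidis, A new approach to front propagation problems: theory and applications, *Arch. Ration. Mech. Anal.* 141 (1998).

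[Ca] P. Cardaliaguet, Front propagation problems with nonlocal terms II, *J. Math. Anal. Appl.* 260 (2001).

[CDNP] A. Cesaroni, L. De Luca, M. Novaga, M. Ponsiglione, Stability results for nonlocal geometric evolutions and limit cases for fractional mean curvature flows, arXiv:2003.02248.

[CDNV] A. Cesaroni, S. Dipierro, M. Novaga, E. Valdinoci, Fattening and nonfattening phenomena for planar nonlocal curvature flows, arXiv:1806.04778.

[CGG] Y.-G. Chen, Y. Giga, S. Goto, Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations, *J. Differential Geom.* 33 (1991).

[Ch] A. Chambolle, An algorithm for mean curvature motion, *Interfaces Free Bound.* 6 (2004).

[CIL] M. G. Crandall, H. Ishii, P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, *Bull. Amer. Math. Soc.* 27 (1992), 1–67.

[CMP] A. Chambolle, M. Morini, M. Ponsiglione, Nonlocal curvature flows, *Arch. Ration. Mech. Anal.* 218 (2015); arXiv:1409.1109. Numbering refers to the 2014 arXiv version.

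[CN] A. Chambolle, M. Novaga, Approximation of the anisotropic mean curvature flow, *Math. Models Methods Appl. Sci.* 17 (2007).

[DG] D. De Gennaro, Variational nonlinear and nonlocal curvature flows, arXiv:2506.05951.

[ES] L. C. Evans, J. Spruck, Motion of level sets by mean curvature I, *J. Differential Geom.* 33 (1991).

[Il] T. Ilmanen, The level-set flow on a manifold, *Proc. Sympos. Pure Math.* 54, Part 1 (1993), 193–204.

[Im] C. Imbert, Level set approach for fractional mean curvature flows, *Interfaces Free Bound.* 11 (2009).

[IS] H. Ishii, P. E. Souganidis, Generalized motion of noncompact hypersurfaces with velocity having arbitrary growth on the curvature tensor, *Tohoku Math. J.* 47 (1995).

[LS] S. Luckhaus, T. Sturzenhecker, Implicit time discretization for the mean curvature flow equation, *Calc. Var. Partial Differential Equations* 3 (1995).

[Sl] D. Slepčev, Approximation schemes for propagation of fronts with nonlocal velocities and Neumann boundary conditions, *Nonlinear Anal.* 52 (2003).
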